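\documentclass[reqno]{amsart}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\diff}{\mathrm{d}}
\newcommand{\Tan}{\mathrm{T}}
\newcommand{\cw}{c_{\mathrm{w}}}
\newcommand{\SSS}{\mathcal{S}}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\W}{W^{1,2}}

\begin{document}

\title{An elementary proof of the waist theorem for Tonelli systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{37J46, 37J51, 58E05}
\keywords{Tonelli Lagrangian, Ma\~n\'e critical value, periodic orbit, waist}

\begin{abstract}
Asselle and Mazzucchelli proved that a Tonelli Lagrangian on a closed manifold with finite fundamental group has a contractible waist at every energy slightly larger than the Ma\~n\'e critical value, provided that this value exceeds the maximum of the energy on the zero section. We derive their theorem from the pigeonhole principle and Tonelli's theorem on fixed-time minimizers. Neither Aubry--Mather theory nor the Palais--Smale condition is used, and the range of energies obtained is explicit.
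\end{abstract}

\maketitle

\section{Introduction}

Local minimizers of the action are a basic tool in the search for periodic orbits of prescribed energy. On surfaces they have been studied since Taimanov's work on magnetic flows \cite{Tai92, CMP04, ABM21}, and they often lead to infinitely many further periodic orbits \cite{AMMP17}. In arbitrary dimension, Asselle and Mazzucchelli \cite{AM20} found such minimizers at energies slightly above the Ma\~n\'e critical value. The purpose of this note is to give an elementary proof of their theorem.

Let $M$ be a closed connected manifold and $L:\Tan M\to\R$ a Tonelli Lagrangian, that is, a smooth function which on each fiber is superlinear and has positive definite Hessian. The energy $E(q,v)=\partial_vL(q,v)v-L(q,v)$ has compact sublevel sets and is preserved by the Euler--Lagrange flow, which is therefore complete. For $e\in\R$, the action of a curve $\gamma:[t_0,t_1]\to M$ is
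\[
\SSS_e(\gamma)=\int_{t_0}^{t_1}\big(L(\gamma(t),\dot\gamma(t))+e\big)\,\diff t\in\R\cup\{+\infty\}.
\]
By a \textbf{loop} we mean a $\W$ curve $\gamma:\R/p\Z\to M$, whose period $p>0$ is part of the data and need not be minimal. Its action is computed on $[0,p]$. Rescaling time identifies the space of loops with $\MM=\W(\R/\Z,M)\times(0,\infty)$. A \textbf{waist} with energy $e$ is a periodic orbit with energy $e$ that is a local minimizer of $\SSS_e$ on $\MM$.

Two energy values enter the statement:
\[
e_0(L):=\max_{q\in M}E(q,0),
\qquad
c(L):=\min\big\{e\in\R\ \big|\ \SSS_e\geq0\text{ on }\MM\big\}.
\]
The second one is the Ma\~n\'e critical value. Since $E(q,0)=-L(q,0)$, testing on constant loops shows that $e_0(L)\leq c(L)$. The following is \cite[Theorem~1.1]{AM20}. It was preceded by a theorem of Asselle, Benedetti and Mazzucchelli for oriented surfaces \cite[Theorem~1.3]{ABM21}, which produces simple waists.

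\begin{thm}[Asselle--Mazzucchelli]\label{t:waist}
Let $L$ be a Tonelli Lagrangian on a closed manifold $M$ with finite fundamental group. If $e_0(L)<c(L)$, then there is $\cw(L)>c(L)$ such that $L$ has a contractible waist with energy $e$ for all $e\in(c(L),\cw(L))$.
\end{thm}

From \cite{AM20} we take the idea of passing to the universal cover and minimizing $\SSS_e$ over the loops whose period is at least some small $\tau>0$. The difficulty is to keep the minimizer away from the boundary $\{p=\tau\}$, and this requires a loop of period at least $\tau$ with very small action. In \cite{AM20} such a loop is obtained by closing up an orbit of the Aubry set, so the proof rests on the theory of Ma\~n\'e's action potential and on the theorem that the Aubry set is non-empty. The minimizer is then found by making $L$ quadratic at infinity and invoking the Palais--Smale condition, both for bounded periods and for free period.

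We replace the Aubry set by a count. If $M$ is covered by $K$ small sets, a loop of large period $p$ can be cut into about $p/(K\tau)$ or more arcs that last at least $\tau$ and are almost closed. If all loops of period at least $\tau$ had action bounded away from zero, the action would thus grow linearly with the period, and at the energy $c(L)$ this is excluded by definition. The count gives an inequality (Lemma~\ref{l:count}) that applies directly at the energy $e$, and a single minimization then proves the theorem. Apart from the basic facts recalled above, the only result that we quote is Tonelli's theorem. The proof also provides a formula for $\cw(L)$, as well as bounds for the action and the period of the waists (Remark~\ref{r:rate}).

Cutting a long path at its returns is an old device. It underlies the theory of minimum mean cycles in graphs \cite{Kar78}, and close returns are used in ergodic optimization to produce almost minimizing periodic orbits \cite{YH99, BQ07}. The two auxiliary lemmas in Section~\ref{s:waists} are standard, and we include their short proofs. The first follows the usual treatment of Tonelli minimizers \cite[Sections~3-2 and 3-3]{CI99}, and the second is a weak form of Yorke's period bound \cite{Yor69}.

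\subsection*{Organization of the paper}
Section~\ref{s:count} contains the counting inequality. In Section~\ref{s:waists} we carry out the minimization and prove Theorem~\ref{t:waist}.

\section{Long loops with small action}
\label{s:count}

In the three lemmas below, $M$ is any closed connected manifold and $L$ is any Tonelli Lagrangian on it. We write $c:=c(L)$, fix a Riemannian metric on $M$, and set
\[
C:=\max\big\{L(q,v)+c+1\ \big|\ |v|\leq1\big\}.
\]
Constant loops show that $L(q,0)+c\geq0$, so $C>0$. For $e\geq c$ and $\tau>0$ we define
\[
\mu(e,\tau):=\inf\big\{\SSS_e(\gamma)\ \big|\ \gamma\text{ is a loop of period}\geq\tau\big\}\in[0,\infty).
\]
The proof of Theorem~\ref{t:waist} hinges on the following estimate.

\begin{lem}\label{l:count}
If $M$ is covered by $K$ sets of diameter at most $r$, then
\[
\mu(e,\tau)\leq Cr+K\tau(e-c),
\qquad\forall e\in[c,c+1],\ \tau>0.
\]
\end{lem}

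\begin{proof}
We may assume that $a:=\mu(e,\tau)-Cr$ is positive. Any arc of duration at least $\tau$ with both endpoints in one set of the cover has action $\SSS_e\geq a$. Indeed, it can be closed up to a loop by a unit-speed geodesic of length at most $r$, whose action is at most $Cr$.

Let $\gamma$ be a loop of period $p\geq\tau$, and put $N:=\lfloor p/\tau\rfloor$. Among the times $0,\tau,\dots,(N-1)\tau$, at least $N/K$ are sent by $\gamma$ into one and the same set of the cover. These times cut the circle $\R/p\Z$ into at least $N/K$ intervals, each of length at least $\tau$. Adding up the actions of the corresponding arcs, we get
\[
\SSS_e(\gamma)\geq \frac{a}{K}\Big\lfloor\frac p\tau\Big\rfloor .
\]
Now let $\gamma$ be a loop of arbitrary period $p$. We apply this inequality to the $m$-th iterate of $\gamma$, divide by $m$, and let $m\to\infty$. The result is $\SSS_e(\gamma)\geq ap/(K\tau)$. Hence $\SSS_{e-a/(K\tau)}\geq0$ on $\MM$, and the definition of $c$ gives $e-a/(K\tau)\geq c$. This is the claimed inequality.
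\end{proof}

\section{Existence of waists}
\label{s:waists}

We use \textbf{Tonelli's theorem} in the following form, see \cite[Section~2]{Mat91} or \cite[Chapter~3]{Fat08}: \emph{among the absolutely continuous curves $[0,p]\to M$ with given endpoints and given duration $p>0$, there is one that minimizes the action, and every such minimizer is a smooth solution of the Euler--Lagrange equation.} Since the minimizers are smooth, the same statement holds within the class of $\W$ curves.

\begin{lem}\label{l:min}
For $e>c$ and $\tau>0$, the infimum $\mu(e,\tau)$ is attained. Every minimizer is a periodic orbit with energy at most $e$, and its energy equals $e$ if its period is larger than $\tau$.
\end{lem}

\begin{proof}
Take a minimizing sequence of loops $\gamma_j$ with periods $p_j\geq\tau$. The periods are bounded, because
\begin{equation}\label{e:period}
\SSS_e(\gamma_j)=\SSS_c(\gamma_j)+(e-c)p_j\geq(e-c)p_j .
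\end{equation}
By Tonelli's theorem, we may assume that each $\gamma_j|_{[0,p_j]}$ solves the Euler--Lagrange equation. The mean value $\SSS_e(\gamma_j)/p_j-e$ of $L$ along $\gamma_j$ is bounded from above, so each curve $(\gamma_j,\dot\gamma_j)$ meets a fixed compact sublevel set of $L$. The energies of these solutions are therefore bounded, and a subsequence of $(\gamma_j(0),\dot\gamma_j(0^+),p_j)$ converges to some $(q,v,p)$ with $p\geq\tau$. By the continuity of the flow, the solution with initial condition $(q,v)$ returns to $q$ at time $p$, and defines a loop with action $\mu(e,\tau)$.

Let $\gamma$ be any minimizer, and $p$ its period. Every restriction $\gamma|_{[t,t+p]}$ minimizes the action for its endpoints and duration. By Tonelli's theorem, $\gamma$ is a smooth periodic orbit. The loop $\gamma_s(t):=\gamma(t/s)$ has period $sp$, and
\[
\frac{\diff}{\diff s}\Big|_{s=1}\SSS_e(\gamma_s)
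=\frac{\diff}{\diff s}\Big|_{s=1}\int_0^p s\big(L(\gamma,\dot\gamma/s)+e\big)\,\diff t
=p\,\big(e-E(\gamma,\dot\gamma)\big).
\]
This derivative is non-negative, since $\gamma_s$ is a competitor for all $s\geq1$. If $p>\tau$, then $\gamma_s$ is a competitor for all $s$ near $1$, and the derivative vanishes.
\end{proof}

\begin{lem}\label{l:short}
There is $\tau>0$ such that every $\tau$-periodic orbit with energy at most $c+1$ is constant.
\end{lem}

\begin{proof}
Embed $\Tan M$ in a Euclidean space $\R^D$, and view the Euler--Lagrange vector field as a map $X:\Tan M\to\R^D$. Choose $\Lambda>0$ such that $\|\diff X\|\leq\Lambda$ on the compact set $\{E\leq c+1\}$, and take $\tau<1/\Lambda$. If $z$ is a $\tau$-periodic flow line in this set, then $\dot z$ has mean zero and $\ddot z=\diff X(z)\dot z$. Thus
\[
\max|\dot z|\leq\tau\max|\ddot z|\leq\tau\Lambda\max|\dot z|,
\]
which forces $\dot z\equiv0$.
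\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:waist}]
The universal cover of $M$ is closed, and its loops project exactly onto the contractible loops of $M$, with the same period and action. Lifting $L$ does not change $e_0(L)$. Nor does it change $c(L)$, since every loop in $M$ has a contractible iterate. Waists of the lift project to contractible waists of $L$. We may therefore assume that $M$ is simply connected.

Let $\tau$ be given by Lemma~\ref{l:short}, and put $\delta:=\tau(c-e_0(L))>0$. Cover $M$ by finitely many sets, say $K$, of diameter at most $\delta/(2C)$, and define
\[
\cw(L):=c+\min\Big\{1,\frac{c-e_0(L)}{2K}\Big\}.
\]
Fix $e\in(c,\cw(L))$, and let $\gamma$ be a minimizer provided by Lemma~\ref{l:min}, with period $p\geq\tau$. By Lemma~\ref{l:count},
\[
\SSS_e(\gamma)=\mu(e,\tau)\leq\delta/2+K\tau(e-c)<\delta .
\]
If $p=\tau$, Lemmas~\ref{l:min} and~\ref{l:short} would imply that $\gamma$ is a constant loop at some point $q$, and then $\SSS_e(\gamma)=\tau(e-E(q,0))>\delta$. Hence $p>\tau$. So $\gamma$ is a periodic orbit with energy $e$, and it minimizes $\SSS_e$ over the open set $\{p>\tau\}\subset\MM$. It is the desired waist.
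\end{proof}

\begin{rem}\label{r:rate}
Let $n=\dim M$. There is a constant $A$ such that, for every $r\in(0,1]$, the universal cover of $M$ is covered by at most $Ar^{-n}$ sets of diameter at most $r$. Apply Lemma~\ref{l:count} with $r=(e-c)^{1/(n+1)}$, and then the inequality in~\eqref{e:period}. This shows that the waist $\gamma$ found above and its period $p$ satisfy
\[
\SSS_e(\gamma)\leq(C+A\tau)\,(e-c)^{\frac1{n+1}},
\qquad
p\leq(C+A\tau)\,(e-c)^{-\frac n{n+1}} .
\]
\end{rem}

\end{document}
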